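\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Milnor fibers, Catalan equation and torsion]
{Milnor fibers of real line arrangements, Catalan equation and torsion of
elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the large real line arrangements with points of bounded
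multiplicity for which the monodromy on the first cohomology of the Milnor
fiber is non-trivial. They are dual to three cosets of a finite subgroup of an
irreducible cubic. We solve the corresponding Catalan equation. We also deduce
that, for a given bound on the multiplicities, only finitely many intersection
lattices with non-trivial monodromy occur over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $n$ lines in $\PP^2(\CC)$ with reduced equation
$F=0$. Its Milnor fiber is the surface $M_\A\subset\CC^3$ given by $F=1$.
Multiplication by $\exp(2\pi i/n)$ induces an operator on $H^1(M_\A,\CC)$,
which we call the monodromy of $\A$. The invariant subspace has dimension
$n-1$. It is a long-standing problem to find the arrangements for which other
eigenvalues occur, and to decide whether their multiplicities depend only on
the intersection lattice.

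For arrangements with double and triple points only, Libgober \cite{Lib}
related non-trivial monodromy to pencils with three completely reducible
members, that is, to $3$-nets. Papadima and Suciu \cite{PS} gave a
combinatorial formula for the monodromy in this case and conjectured one in
general. Yoshinaga \cite{Yos} found a real arrangement with double and
quadruple points for which the conjectured formula fails. Recently Xie, Yu and
Zheng \cite{XYZ} proved that the eigenvalues have order at most five unless all
lines are concurrent.

These results do not say which arrangements actually have non-trivial
monodromy, even when all points are double or triple. The $3$-nets realizing
groups are essentially known \cite{Yuz,KNP}, but there are other nets
\cite{Urz}. We answer the question for large real arrangements of bounded
multiplicity. Over the rational numbers the answer is that there are none.

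\begin{theorem}\label{finite}
For all $M$ and $d$ there is an integer $N(M,d)$ with the following property.
Let $\A$ be an arrangement of $n\ge N(M,d)$ lines in $\PP^2(\CC)$ with points
of multiplicity at most $M$. Suppose that its intersection lattice can be
realized over a number field of degree at most $d$ which has a real embedding,
for example over $\QQ$. Then the monodromy of $\A$ is trivial, and so
$b_1(M_\A)=n-1$.
\end{theorem}

The bound does not depend on the size of the coefficients of the lines. The
proof uses the uniform boundedness of torsion on elliptic curves
\cite{Maz,Mer}. This cannot be avoided, since the theorem implies uniform
boundedness over fields with a real embedding (Remark \ref{converse}).

Theorem \ref{finite} is a consequence of a classification. The smooth points of
an irreducible plane cubic form a group, in which three distinct points are
collinear exactly when their sum is zero. We say that $\A$ is of \emph{coset
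type} if the points dual to its lines form the union of three distinct cosets
\begin{equation}\label{cosets}
A_0=a_0+H,\qquad B_0=b_0+H,\qquad C_0=c_0+H,\qquad a_0+b_0+c_0=0,
\end{equation}
of a finite subgroup $H$ of such a group. These are nets constructed by
Yuzvinsky \cite{Yuz}. The combinatorial invariants $\beta_p(\A)$ appearing
below are recalled in Section \ref{prelim}.

\begin{theorem}\label{main}
For every $M$ there is an integer $N(M)$ such that, for a real arrangement $\A$
of $n\ge N(M)$ lines with points of multiplicity at most $M$, the following
conditions are equivalent.
\begin{enumerate}
\item The monodromy of $\A$ is non-trivial.
\item $\beta_p(\A)>0$ for some prime $p$.
\item $\A$ is of coset type.
\item For some factorization $F=F_1F_2F_3$, the Catalan equation
\begin{equation}\label{catalan}
F_1f^3+F_2g^3+F_3h^3=0
\end{equation}
has a solution in non-zero forms $f,g,h\in\CC[x,y,z]$.
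\end{enumerate}
If they hold, then $\A$ has only double and triple points, and the
characteristic polynomial of its monodromy is $(t-1)^{n-1}(t^2+t+1)$.
\end{theorem}

\begin{cor}\label{invariance}
Let $\A_1$ be a real arrangement of $n\ge N(M)$ lines with points of
multiplicity at most $M$. Let $\A_2$ be any complex arrangement with the same
lattice. Then $\beta_p=0$ for $p\ne3$, $\beta_3\le1$, and both monodromies have
characteristic polynomial $(t-1)^{n-1}(t^2+t+1)^{\beta_3}$.
\end{cor}

In particular, for each $M$, only finitely many lattices realizable over $\RR$
violate the formula of Papadima and Suciu, as Yoshinaga's example does.

The link between the monodromy and equation (\ref{catalan}) is due to
Cogolludo-Agust\'in and Libgober \cite{CL,Lib}. The main outside ingredient of
our proof is the theorem on collinear triples in the recent preprint \cite{CT},
which belongs to the line of work of Elekes--Szab\'o \cite{ES} and Green--Tao
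\cite{GT}. It places a positive proportion of any dense family of collinear
triples on one cubic. We show that the congruences imposed by the monodromy
turn this into an exact description of the whole arrangement. The general
problem of combinatorial invariance is not settled here. We need a real
realization and a bound on the multiplicities, and we do not compute $N(M)$.

Section \ref{prelim} collects the results that we quote, together with a lemma
on abelian groups. In Section \ref{catalansection} we find the monodromy and all
solutions of (\ref{catalan}) for real arrangements of coset type. The last
section contains the proofs of the statements above and remarks on their
hypotheses.

\section{Preliminaries}\label{prelim}

We work in the dual plane. Let $S$ be the set of $n$ points dual to the lines
of $\A$. A point of multiplicity $k$ of $\A$ becomes a line containing exactly
$k$ points of $S$, which we call a \emph{$k$-point line}.

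\begin{dfn}\label{cocycle}
For a prime $p$, let $Z_p(\A)$ be the space of functions $\tau:S\to\FF_p$
satisfying the following conditions on each $k$-point line $L$.
\begin{enumerate}
\item If $k\ge3$ and $p$ divides $k$, then $\sum_{x\in L\cap S}\tau(x)=0$.
\item Otherwise $\tau$ is constant on $L\cap S$.
\end{enumerate}
The constant functions belong to $Z_p(\A)$, and we put
$\beta_p(\A)=\dim Z_p(\A)-1$.
\end{dfn}

This is the Aomoto--Betti number of $\A$ modulo $p$ (see \cite[Lemma 3.1]{PS}).
It depends only on the lattice.

\begin{theorem}\label{known}
Suppose that the lines of $\A$ are not all concurrent.

1) \cite{XYZ} Every eigenvalue of the monodromy has order at most $5$.

2) \cite{CO}, \cite[Theorem 11.3]{PS10} An eigenvalue of order $p^e$, where $p$
is prime and $e\ge1$, has multiplicity at most $\beta_p(\A)$.

3) \cite{PS} If $\A$ has only double and triple points, then the characteristic
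polynomial of the monodromy is $(t-1)^{n-1}(t^2+t+1)^{\beta_3(\A)}$.
\end{theorem}

The numbers $2,3,4,5$ are prime powers. Hence, by 1) and 2), non-trivial
monodromy implies that $\beta_p(\A)>0$ for some $p$.

We use the result of \cite{CT} in the following form.

\begin{theorem}[\cite{CT}]\label{cubic}
For every $M$ and every $\delta>0$ there is $\kappa>0$ such that the following
holds for large $n$. Let $S$ be a set of $n$ points in the real plane, at most
$M$ of which are on a line. Let $T$ be a family of at least $\delta n^2$
collinear triples in $S$, lying on distinct lines. Then some irreducible cubic
contains at least $\kappa n^2$ triples of $T$.
\end{theorem}

A real cubic which is reducible over $\CC$ contains a real line, so the cubic
here is irreducible over $\CC$. Distinct irreducible cubics have at most nine
common points. It follows that an irreducible cubic through ten points with
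coordinates in a field $K\subset\CC$ is defined over $K$.

For an irreducible cubic $E$, let $E^\circ$ be the group of its smooth complex
points, with a flex $O$ as the origin. The line through distinct points
$a,b\in E^\circ$ cuts out on $E$ the points $a$, $b$ and $-a-b$. The map
$a\mapsto[a-O]$ identifies $E^\circ$ with $\Pic^0(E)(\CC)$. If $E$ is defined
over $K$, the difference of two $K$-points of $E^\circ$ lies in $\Pic^0(E)(K)$,
whether or not $O$ is a $K$-point. The algebraic group $\Pic^0(E)$ is an
elliptic curve, a one-dimensional torus or the additive group, according as $E$
is smooth, nodal or cuspidal.

The next lemma is a standard stability statement, of the kind going back to
Fournier \cite{Fou}. It concerns a sequence of groups and subsets with
$m\to\infty$, whose index we suppress.

\begin{lemma}\label{stability}
Let $A,B,C$ be subsets of an abelian group, each of size $(1+o(1))m$. Suppose
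that $-a-b\in C$ for all but $o(m^2)$ pairs $(a,b)\in A\times B$. Then there are
a finite subgroup $H$ and elements with $a_0+b_0+c_0=0$ such that $A,B,C$ differ
from $a_0+H$, $b_0+H$, $c_0+H$ respectively in $o(m)$ elements.
\end{lemma}

\begin{proof}
The average of $|(A+b)\triangle(-C)|$ over $b\in B$ is $o(m)$. So we can choose
$\epsilon\to0$ such that the set
\[
B_1=\{b\in B:\ |(A+b)\triangle(-C)|\le\epsilon m\}
\]
has $(1+o(1))m$ elements. Fix $b_0\in B_1$ and put $P=B_1-b_0$. The function
$\rho(g)=|(A+g)\triangle A|/m$ is even and subadditive. It is at most
$2\epsilon$ on the set $P-P=B_1-B_1$, which contains $P$.

The numbers $|A\cap(A+g)|=|A|-\rho(g)m/2$ have sum $|A|^2$ over all $g$. The
terms with $g\in P$ already contribute $(1+o(1))m^2$. Hence only $o(m)$ elements
outside $P$ satisfy $\rho\le3/2$.

If $\rho(g)\le1$, then $\rho\le3/2$ on $g+P$. So $g+P$ meets $P$, and therefore
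$\rho(g)\le2\epsilon$. Consequently $H=\{g:\rho(g)\le1\}$ is a subgroup. It
contains $P$ and $|H\setminus P|=o(m)$, which proves the assertion for $B$.

Summing over the cosets $Q$ of $H$ we obtain
\[
\sum_Q|A\cap Q|^2=\sum_{g\in H}|A\cap(A+g)|=(1+o(1))m^2 .
\]
Thus some coset $a_0+H$ contains all but $o(m)$ elements of $A$. Finally $-C$
differs from $A+b_0$ in $o(m)$ elements, so we can take $c_0=-a_0-b_0$.
\end{proof}

\section{Catalan equation for arrangements of coset type}\label{catalansection}

We first recall the construction of \cite{CL,Lib}. Let $Z$ be the curve of genus
one with equation $v^3=u(1-u)$. Let $\sigma$ be its automorphism
$v\mapsto\omega v$, where $\omega=\exp(2\pi i/3)$. Its fixed points are the
three points over $u=0,1,\infty$.

Suppose that (\ref{catalan}) has a solution in non-zero forms. Its three terms
have the same degree, so $3$ divides $n$. Let $X$ be a smooth equivariant
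compactification of $M_\A/\mu_{n/3}$. It is a model of the triple cover $w^3=F$
of the plane. The formulas
\begin{equation}\label{map}
u=-\frac{F_1f^3}{F_3h^3},\qquad 1-u=-\frac{F_2g^3}{F_3h^3},\qquad
v=\frac{wfg}{F_3h^2}
\end{equation}
define an equivariant rational map $\phi:X\to Z$. It is a morphism because $Z$
has genus one. It is not constant, since $F$ is square-free and so $F_1/F_3$ and
$F_2/F_3$ cannot both be cubes. The induced maps
$H^1(Z,\CC)\to H^1(X,\CC)\to H^1(M_\A,\CC)$ are injective. This gives the
following.

\begin{prop}[\cite{CL,Lib}]\label{eigenvalue}
If (\ref{catalan}) has a solution in non-zero forms, then $\omega$ is an
eigenvalue of the monodromy of $\A$.
\end{prop}

Now let $\A$ be of coset type. It has only double and triple points, since a
line meets the cubic in at most three points. A line which meets two of the
cosets (\ref{cosets}) contains exactly one point of each of the three. Let
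$G_1,G_2,G_3$ be the products of the linear forms dual to $A_0,B_0,C_0$. The
curves $G_1=0$ and $G_2=0$ meet transversally, and all their common points lie
on $G_3=0$. By Noether's $AF+BG$ theorem we can scale the $G_i$ so that
\begin{equation}\label{pencil}
G_1+G_2+G_3=0 .
\end{equation}
This is a solution of (\ref{catalan}). Let $u_0=-G_1/G_3$, and let
$\phi_0:X\to Z$ be the corresponding map.

By a \emph{Latt\`es map} we mean a rational function $R$ on $\PP^1=Z/\sigma$
induced by a non-constant morphism $\psi:Z\to Z$ commuting with $\sigma$.

\begin{theorem}\label{solutions}
Let $\A$ be a real arrangement of coset type with $n\ge12$.

1) One has $\beta_3(\A)=1$. The characteristic polynomial of the monodromy is
$(t-1)^{n-1}(t^2+t+1)$.

2) The functions $u$ given by (\ref{map}), for all factorizations of $F$ and all
solutions of (\ref{catalan}), are exactly the functions $R(u_0)$ with $R$ a
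Latt\`es map.

3) If (\ref{catalan}) has a solution, then either $F_1,F_2,F_3$ are
$G_1,G_2,G_3$ up to order and constant factors, or two of the $F_i$ are
constant.
\end{theorem}

\begin{proof}
1) The functions which are constant on each coset, with the three values adding
up to zero, form a two-dimensional subspace of $Z_3(\A)$. We show that there are
no other elements.

Let $\tau\in Z_3(\A)$. For all $k,l\in H$ we have
\[
\tau(a_0+k)+\tau(b_0+l)+\tau(c_0-k-l)=0 .
\]
Comparing this with the cases $k=0$ and $l=0$, we find a homomorphism
$\chi:H\to\FF_3$ such that $\tau(x+k)=\tau(x)+\chi(k)$ for all $x\in S$ and
$k\in H$.

Suppose that $\chi\ne0$, and choose $a,a'\in A_0$ with $\tau(a)\ne\tau(a')$. The
line through them is not a $2$-point line. So it contains a third point $a''$ of
$S$, which must lie in $A_0$. From $a+a'+a''=0$ we get $3a_0\in H$ and
\[
0=\tau(a)+\tau(a')+\tau(a'')=3\tau(a_0)-\chi(3a_0)=-\chi(3a_0).
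\]
The same holds for $b_0$. Thus $e=b_0-a_0$ satisfies $e\notin H$, $3e\in H$ and
$\chi(3e)=0$. We can therefore extend $\chi$ to the finite group $H'=H+\ZZ e$ by
$\chi(e)=0$. Together with the projection onto $H'/H$, this gives a surjection
$H'\to(\ZZ/3)^2$. Hence $H'$ contains a subgroup isomorphic to $(\ZZ/3)^2$.

On the other hand, the cubic $E$ is real and $H'$ is generated by differences of
real points. So $H'\subset\Pic^0(E)(\RR)$. This is a one-dimensional Lie group
with at most two components, and it has at most three elements killed by $3$.
This contradiction shows that $\chi=0$, so $\beta_3(\A)=1$. The characteristic
polynomial is now given by part 3) of Theorem \ref{known}.

2) The invariant part of $H^1(X,\CC)$ is zero, because the quotient of $X$ is
rational. By 1), $b_1(X)\le2$. Hence $\Alb(X)$ is an elliptic curve, and
$\phi_0$ factors through a finite map $\Alb(X)\to Z$.

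Blow up a base point of the pencil (\ref{pencil}). The function $u_0$ has degree
one on the exceptional line. So, on a suitable model of $X$, the curve over this
line is mapped birationally onto $Z$ by $\phi_0$. It follows that $\Alb(X)\to Z$
has degree one, that is, $\phi_0$ is the Albanese map. For any solution we
therefore have $\phi=\psi\circ\phi_0$ with $\psi:Z\to Z$ non-constant. Both
$\phi$ and $\phi_0$ are equivariant, so $\psi$ commutes with $\sigma$. Thus
$u=R(u_0)$ for a Latt\`es map $R$.

Conversely, let $R$ be induced by $\psi$. Since $\psi$ is unramified, $R$ maps
$\{0,1,\infty\}$ into itself and is unramified at these three points. At every
other point of $R^{-1}\{0,1,\infty\}$ its ramification index is $3$. Write
$R=-P_1/P_3$, where $P_1,P_2,P_3$ are coprime binary forms with sum zero. Each
$P_j$ is a cube times a product of some of the three linear forms vanishing at
$0,1,\infty$, and each of these linear forms occurs exactly once in total.
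Substitution of $u_0$ gives a solution of (\ref{catalan}) with $u=R(u_0)$.

3) Along a line dividing $F_1$, $F_2$ or $F_3$, the orders of $(u,1-u)$ are
congruent modulo $3$ to $(1,0)$, $(0,1)$ or $(2,2)$ respectively. These orders
cannot both be positive, and they are equal if one of them is negative. So $u$
takes the value $0$, $1$ or $\infty$ respectively at the general point of the
line. The same applies to $u_0$ and the $G_i$. Hence the factorization is
determined by the action of $\psi$ on the fixed points of $\sigma$. With one of
them as the origin, these points form a group $\ZZ/3$ on which $\psi$ is an
affine map. Such a map is bijective or constant.
\end{proof}

\begin{example}\label{example}
Let $E$ be an elliptic curve in Weierstrass form over a field $K\subset\CC$. Let
$H\subset E(K)$ be a finite subgroup, and let $P\in E(K)$ have infinite order.
The cosets $H-P$, $H$, $H+P$ give an arrangement of coset type defined over $K$.
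For $K=\RR$ one can take $H$ cyclic of any order, so the conditions of Theorem
\ref{main} are met for every large $n$ divisible by $3$. For $K=\QQ$, Mazur's
theorem \cite{Maz} gives $|H|\le16$, so this construction yields at most $48$
lines.
\end{example}

\section{Classification and combinatorial invariance}

The main step is the following.

\begin{prop}\label{classification}
For every $M$ there is $N(M)$ with the following property. If $\A$ is a real
arrangement of $n\ge N(M)$ lines with points of multiplicity at most $M$, and
$\beta_p(\A)>0$, then $p=3$ and $\A$ is of coset type.
\end{prop}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. We omit
the index, and all asymptotic notation refers to this sequence. Constants
denoted by $\delta$ or $\kappa$, with or without primes, are positive and
independent of $n$. The dual set $S$ lies in a real affine chart and has at most
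$M$ points on a line, so Theorem \ref{cubic} applies to it. Each point of $S$
lies on fewer than $n$ of the lines spanned by $S$. We shall use this in the
following form:
\begin{itemize}
\item[$(*)$] if a point of $S$ is chosen on each of $\kappa n^2$ distinct lines
spanned by $S$, then at least $\kappa n$ different points are chosen.
\end{itemize}

Fix a non-constant $\tau\in Z_p(\A)$ and call its values colors. A line is
\emph{mixed} if it contains points of $S$ of different colors. By Definition
\ref{cocycle}, the number of points of $S$ on a mixed line is at least three and
is divisible by $p$, and their colors add up to zero.

\smallskip
\emph{Step 1. There are at least $\delta n^2$ mixed lines.}
Let $S_0$ be the set of points of a color $c$, and let $x\in S\setminus S_0$. At
least $|S_0|/M$ lines join $x$ to points of $S_0$. All of them are mixed, so the
sum of $\tau-c$ over each of them is zero. Since $\tau(x)\ne c$, each contains a
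point of $S\setminus S_0$ other than $x$. Thus $n-|S_0|\ge|S_0|/M$, that is,
$n-|S_0|\ge n/(M+1)$. This holds for every color, so there are at least
$n^2/(M+1)$ ordered pairs of points of different colors. A line contains at most
$M^2$ such pairs, and the claim follows.

\smallskip
\emph{Step 2. Only $o(n^2)$ lines contain four or more points of $S$.}
This is a direct consequence of Theorem \ref{cubic} (cf.\ \cite{CT}). Suppose
that there are $\delta'n^2$ such lines along a subsequence, and mark four points
$x_1,x_2,x_3,x_4$ of $S$ on each. For $\kappa n^2$ of these lines, the points
$x_1,x_2,x_3$ lie on one irreducible cubic $E$. Apply the theorem again to the
triples $x_1,x_2,x_4$ on those $\kappa n^2$ lines. For $\kappa'n^2$ of them,
this triple lies on one irreducible cubic $E'$. By $(*)$, applied to $x_1$, the
two cubics have more than nine common points. Hence $E=E'$. Then $E$ contains
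four collinear points, which is impossible.

\smallskip
\emph{Step 3. One has $p=3$, and each color is taken by $(1+o(1))n/3$ points.}
Let $T$ be the set of mixed $3$-point lines. By Steps 1 and 2, $|T|\ge\delta
n^2/2$ for large $n$. In particular $p=3$. Let $A,B,C$ be the sets of points of
colors $0,1,2$. Three elements of $\FF_3$ with sum zero are either equal or
pairwise distinct, so each line of $T$ contains one point of each of $A,B,C$.
The lines of Step 2 contain only $o(n^2)$ pairs of points. Hence each of the
products $|A||B|$, $|B||C|$, $|C||A|$ equals $|T|+o(n^2)$. It follows that
$|A|$, $|B|$ and $|C|$ are all $(1+o(1))m$, where $m=n/3$.

\smallskip
\emph{Step 4. One irreducible cubic contains all but $o(n)$ points of $S$.}
By Theorem \ref{cubic}, an irreducible cubic $E$ contains the triples on
$\kappa n^2$ lines of $T$. By $(*)$, it contains at least $\kappa n$ points of
each color.

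Suppose that $|B\setminus E|\ge\delta'n$ along a subsequence. All but $o(n^2)$
of the pairs in $(A\cap E)\times(B\setminus E)$ span lines of $T$, and different
pairs give different lines of $T$. Theorem \ref{cubic} gives an irreducible
cubic $E'$ containing the triples on $\kappa'n^2$ of these lines. By $(*)$, $E'$
contains at least $\kappa'n$ points of $A\cap E$, so $E'=E$. But $E'$ also
contains a point of $B\setminus E$, a contradiction. Thus $|B\setminus E|=o(n)$,
and the same argument applies to $A$ and $C$.

\smallskip
\emph{Step 5. Approximation by cosets.}
By Steps 3 and 4, the intersections of $A,B,C$ with the group $E^\circ$ satisfy
the hypothesis of Lemma \ref{stability}. We obtain cosets $A_0,B_0,C_0$ of a
finite subgroup $H\subset E^\circ$, as in (\ref{cosets}), such that the
exceptional set
\[
W=(A\triangle A_0)\cup(B\triangle B_0)\cup(C\triangle C_0)
\]
has $o(n)$ elements. In particular $|H|=(1+o(1))m$. The three cosets are
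distinct for large $n$, because $A,B,C$ are disjoint.

\smallskip
\emph{Step 6. The exceptional set is empty.}
As in the last stage of the arguments of \cite{GT}, we examine the lines through
a possibly exceptional point. Let $x\in A$. There are $o(n)$ lines joining $x$
to points of $W\setminus\{x\}$, and each of them meets $E$ in at most three
points. So for large $n$, independently of $x$, some point $b\in B\cap B_0$ lies
on none of them. The line $L$ through $x$ and $b$ is mixed. It contains no point
of $W$, except possibly $x$.

Every point of $L\cap S$ other than $x$ therefore lies on $E$, which gives
$|L\cap S|\le4$. This number is divisible by $3$, so $L\cap S=\{x,b,c\}$ with
$c\in C$. Since $c\notin W$, we have $c\in C_0$. The line $L$ also passes through
$a=-b-c$. This point belongs to $A_0$, so it is different from $b$ and $c$. If
$a\ne x$, then $a\notin W$ and hence $a\in A$. This would be a fourth point of
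$L\cap S$. We conclude that $x=a\in A_0$.

Thus $A\subset A_0$, and likewise $B\subset B_0$ and $C\subset C_0$. Now let
$c\in C_0$. The subsets $B$ and $-c-A$ of $B_0$ each have more than $|H|/2$
elements, so $a+b+c=0$ for some $a\in A$ and $b\in B$. The line through $a$ and
$b$ is mixed, so it contains a third point of $S$. As $S\subset E$, this point
is $c$. Hence $C=C_0$, and likewise $A=A_0$ and $B=B_0$.

So for large $n$ we have $p=3$ and $\A$ is of coset type, contrary to the choice
of the sequence.
\end{proof}

We take $N(M)>\max(M,11)$. Then the arrangements under consideration are not
pencils, and Theorems \ref{known} and \ref{solutions} apply to them.

\begin{proof}[Proof of Theorem \ref{main}]
Condition (1) implies (2) by Theorem \ref{known}, and (2) implies (3) by
Proposition \ref{classification}. Relation (\ref{pencil}) shows that (3) implies
(4). Proposition \ref{eigenvalue} shows that (4) implies (1). Arrangements of
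coset type have only double and triple points, and the characteristic polynomial
was found in Theorem \ref{solutions}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{invariance}]
The numbers $\beta_p$ are the same for $\A_1$ and $\A_2$. If they all vanish,
both monodromies are trivial by Theorem \ref{known}. Otherwise Proposition
\ref{classification} and Theorem \ref{solutions}, applied to $\A_1$, show that
$\beta_p=0$ for $p\ne3$, that $\beta_3=1$, and that the lattice has only double
and triple points. Part 3) of Theorem \ref{known} then applies to both
arrangements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that $n\ge N(M)$ and that the monodromy of $\A$ is non-trivial. We bound
$n$ in terms of $d$. By Theorem \ref{known}, $\beta_p(\A)>0$ for some $p$. Let
$\A_1$ be a realization of the same lattice over a field $K\subset\RR$ of degree
at most $d$. Then $\beta_p(\A_1)>0$, so $\A_1$ is of coset type by Proposition
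\ref{classification}.

The cubic $E$ passes through at least ten $K$-points, so it is defined over $K$.
The elements of $H=A_0-a_0$ are differences of $K$-points. Hence $\Pic^0(E)(K)$
has a subgroup of order $n/3$.

If $E$ is smooth, this order is bounded in terms of $d$ by Merel's theorem
\cite{Mer}, which says that the torsion subgroups of elliptic curves over number
fields of degree at most $d$ have bounded order. If $E$ is nodal, the torus
$\Pic^0(E)$ splits over an extension of $K$ of degree at most two. That
extension contains a primitive root of unity of order $n/3$, so
$\varphi(n/3)\le2d$, where $\varphi$ is Euler's function. Finally $E$ is not
cuspidal, because the additive group has no torsion.
\end{proof}

\begin{remark}\label{converse}
The case $M=3$ of Theorem \ref{finite} implies uniform boundedness of torsion
over number fields with a real embedding. Let $E:y^2=x^3+ax+b$ be defined over a
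field $K\subset\RR$ of degree $d$, and let $H=E(K)_{\rm tors}$. By Northcott's
theorem, $E$ has only finitely many torsion points of degree at most two over
$K$. So a point $P$ whose $x$-coordinate is a large integer has infinite order,
and it is defined over a subfield of $\RR$ of degree at most $2d$. Example
\ref{example} gives an arrangement of $3|H|$ lines over this field, with double
and triple points only and with non-trivial monodromy. Hence $3|H|<N(3,2d)$.
\end{remark}

\begin{remark}
Some restriction on the multiplicities is necessary in Theorem \ref{main}. Color
the vertices of a regular $2m$-gon alternately, and add the $m$ points at
infinity of the chords joining vertices of different colors. The dual
arrangement is a real $3$-net, so its monodromy is non-trivial. For $m\ge4$ it
is not of coset type, since it has a point of multiplicity $m$. These examples
need number fields of growing degree. We do not know whether Theorem
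\ref{finite} holds with no bound on the multiplicities.
\end{remark}

\begin{remark}
In the proof of Proposition \ref{classification}, the assumption that $\A$ is
real enters only through Theorem \ref{cubic}. Given the same statement for
subsets of $\CC^2$, the arguments above would prove Theorem \ref{finite} for all
number fields of degree at most $d$. They would also prove the combinatorial
invariance of $b_1(M_\A)$ for all but finitely many lattices with points of
multiplicity at most $M$.
\end{remark}

\end{document}
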